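\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ez}{\mathbf{e}_0}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\orc}{\texttt{ORC}_{G,I^*}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\BPP}{\mathrm{BPP}}

\title{The Approximation Threshold of\\ Learning-augmented Maximum Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

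\begin{document}
\maketitle

\begin{abstract}
We determine, up to $o(1)$ in the exponent, how well Maximum Independent Set can be approximated when every vertex carries a membership prediction that is correct with probability $1/2+\eps$. Braverman, Dharangutte, Shah and Wang gave an $\widetilde O(\sqrt\Delta/\eps)$-approximation for graphs of maximum degree $\Delta$ and asked whether it can be beaten. Let $R=\min\{\Delta,\sqrt\Delta/\eps\}$. We prove that, unless $\NP\subseteq\Ppoly$, no polynomial-time algorithm achieves the ratio $R^{1-\delta}$, for any $\delta>0$. This holds for all degrees from a large constant up to $n^{1-\delta}$ and all $\eps\le 1/2-\delta$. The ratio $R^{1+o(1)}$ is achievable in linear time.

The proof rests on a general tool for lower bounds against algorithms with predictions: Label Cover with arbitrarily small constant soundness stays hard when a random constant fraction of a perfect labeling is revealed. As another application, H{\aa}stad's optimal hardness for Max 3-Lin holds in the presence of advice unless $\NP\subseteq\BPP$. This was known under the Exponential Time Hypothesis together with the linear-size PCP conjecture.
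\end{abstract}

\section{Introduction}

This paper is about the limits of predictions for the \emph{maximum independent set} (MIS) problem, which asks for a largest set of pairwise non-adjacent vertices in a graph. Without predictions, the trivial algorithms are nearly optimal. The problem is hard to approximate within $n^{1-\delta}$ on $n$-vertex graphs \cite{Has99,Zuc07}, and within $\Delta^{1-o(1)}$ on graphs of maximum degree $\Delta$ \cite{Tre01,Chan16}.

\paragraph{Algorithms with predictions.}
A recent line of work gives the algorithm a noisy copy of an optimal solution. Such advice helps for Max-Cut and related constraint satisfaction problems \cite{CdGLP24,GMM24}. For MIS, Braverman, Dharangutte, Shah and Wang \cite{BDSW24} showed that one prediction per vertex, correct with probability $1/2+\eps$, gives an $O(\sqrt{\Delta\log n}/\eps)$-approximation. Aamand, Chen, Gollapudi, Silwal and Wu \cite{ACGSW25} obtained a constant factor for fixed $\eps$ in a stronger model, where every edge supplies fresh predictions about its endpoints. The main open question of \cite{BDSW24} is whether $\sqrt\Delta/\eps$ can be beaten with vertex predictions. That paper also points to the lack of techniques for lower bounds in this setting.

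\paragraph{Lower bounds with predictions.}
The difficulty is that a hardness reduction must produce the predictions without knowing the solution. Earlier lower bounds guess the advice, which takes exponential time and needs correspondingly strong assumptions. Ghoshal, Makarychev and Makarychev \cite{GMM24} prove hardness of Max 3-Lin with advice from the Exponential Time Hypothesis (ETH) and the linear-size PCP conjecture. Attias, Gao and Reyzin \cite{AGR25} prove hardness of Max 3-SAT with advice from Gap-ETH. We therefore ask:

\begin{center}
\emph{What is the best approximation ratio for MIS with predictions, and can it be established\\ from the hardness of NP alone?}
\end{center}

\subsection{Our models and contributions}

\paragraph{The oracle model.}
We use the \emph{persistent noise} model of \cite{BDSW24}. An arbitrary maximum independent set $I^*$ of the input graph $G$ is fixed. For each vertex $v$, the algorithm sees one bit $\orc(v)$. It equals the indicator of $v\in I^*$ with probability $1/2+\eps$, independently over the vertices. Define
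\[
R=R(\Delta,\eps)=\min\{\Delta,\ \sqrt{\Delta}/\eps\}.
\]

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1/2)$ there is a constant $\Delta_0$ such that the following holds unless $\NP\subseteq\Ppoly$. Let $\Delta=\Delta(n)$ and $\eps=\eps(n)$ be any functions, possibly constant, with $\Delta_0\le\Delta\le n^{1-\delta}$ and $0<\eps\le 1/2-\delta$ for all large $n$. There is no randomized $\poly(n)$-time algorithm, even one that knows $n$, $\Delta$ and $\eps$, that given
\begin{enumerate}[label=\alph*),nosep]
\item a graph $G$ with at most $n$ vertices and maximum degree at most $\Delta$, and
\item the oracle $\orc$ for an arbitrary maximum independent set $I^*$,
\end{enumerate}
outputs an independent set of size at least $|I^*|/R^{1-\delta}$ with probability at least $2/3$.
\end{theorem}

Our results and their consequences are as follows.
\begin{itemize}
\item \textbf{The threshold for MIS.} A variant of the algorithm of \cite{BDSW24} achieves the ratio $O(R\sqrt{\log\Delta})$, with no dependence on $n$ (Theorem~\ref{thm:alg}). So the threshold is $R^{1\pm o(1)}$ as $\Delta\to\infty$, and both exponents in $\sqrt\Delta/\eps$ are optimal. For constant $\eps$, the threshold in terms of the number of vertices is $n^{1/2\pm o(1)}$. For $\eps\le\Delta^{-1/2}$, the predictions save at most a factor $\Delta^{o(1)}$. Together with \cite{ACGSW25}, this also separates vertex predictions from edge predictions.
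\item \textbf{Label Cover with leakage.} We transform any Label Cover instance, with an arbitrarily small additive loss in soundness, so that a random constant fraction of the labels can be simulated without a solution (Theorem~\ref{thm:hide}). Hardness with advice then passes through local gadget reductions. We illustrate this with Max 3-Lin, where we replace the two hypotheses of \cite{GMM24} by $\NP\not\subseteq\BPP$ (Theorem~\ref{thm:csp}).
\end{itemize}

Theorem~\ref{thm:hide} is related to zero-knowledge PCPs \cite{KPT97,GOS25}. The recent construction of Park and Fan \cite{PF26} has $O(1)$ queries and soundness $1/2$, and it hides the witness from an adversary who chooses a $1/\mathrm{polylog}\,n$ fraction of the proof. We handle only random leakage. However, we need a constant leakage rate together with two queries and arbitrarily small soundness.

\subsection{Technical overview}
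In this overview $\eps$ is a constant and we ignore lower-order factors.

\paragraph{Diluting the oracle.}
Replace each vertex of a hard graph by a clique of $\tau$ twins, and let $I^*$ use a random twin. The predictions on a clique now carry $O(\eps^2/\tau)$ bits of information. If $\tau\gg|I^*|$, they carry almost no information in total. This simple argument handles degrees close to $n$. For constant $\Delta$ it fails, since $\tau$ is constant and the oracle reveals $\Omega(n)$ bits. We need hard instances in which those bits are useless.

\paragraph{Hiding a constant fraction of a labeling.}
Every Label Cover instance tolerates leakage at rate $1/\poly(n)$, because with high probability nothing leaks. We give a transformation that raises the tolerated rate from $\rho$ to about $\sqrt\rho$, and apply it $O(\log\log n)$ times. Improving leakage resilience by recursion is an idea from private circuits \cite{ISW03,AIS18}, and the shape of the iteration follows Dinur \cite{Din07}.

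One step secret-shares every label with bivariate polynomials, in the spirit of \cite{Sha79,IKOS07}, and applies the quadratic Hadamard encoding of \cite{ALMSS98} to the shares. We compose as Dinur and Harsha \cite{DH13} do: a new left vertex inspects several gadgets that must agree on one old right label. It sees only the shares on one line, so many leaks are needed to expose an old label. The step loses only an \emph{additive} $\eta$ in soundness and resets the label length to $\poly(1/\eta)$. We choose the losses to have a small sum.

\paragraph{From erasures to noise.}
A long-code test and a randomized product turn this instance into a graph with gap $r$ and degree $r$. The graph stays hard when each vertex reveals its membership with probability $1/r$. The direct way to simulate diluted predictions reveals each clique with probability $\eps/\sqrt\tau$, and yields only $\Delta^{1/3}$. In terms of mutual information, the predictions are dominated by revealing at the much smaller rate $\eps^2/\tau$ \cite{PW17}. This allows $\tau=\eps^2r$, so $\Delta=\eps^2r^2$, as required.

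\paragraph{Doing without a simulator.}
The information bound does not tell us how to sample the predictions. It does show that two different witnesses produce nearly the same predictions. As in Feige and Shamir \cite{FS90}, we encode the OR of two satisfiable formulas. The algorithm cannot tell which witness was used, so for one of the two formulas, its witness lets us certify the other. This defines a tournament on satisfiable formulas. As in Ko's argument for selective sets \cite{Ko83}, a small dominating set serves as advice for deciding 3SAT.

\section{Preliminaries}

\paragraph{Games.}
A \emph{game} (Label Cover instance) $\G$ is a bipartite multigraph $(U,V,E)$ without isolated vertices in which all left vertices have the same degree. Each $u\in U$ has a nonempty label set $\Sigma_u$. Each edge $e=(u,v)$ has a projection $\pi_e$ from $\Sigma_u$ to the right alphabet. A labeling $(a_u),(b_v)$ satisfies $e$ if $\pi_e(a_u)=b_v$, and its \emph{value} is the fraction of edges it satisfies. A labeling of value $1$ is \emph{perfect}. We identify a perfect labeling with its left part $a$.

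A \emph{fractional labeling} gives each $u$ nonnegative weights $w_u$ on $\Sigma_u$ of total at most $1$. Its value is
\[
\frac1{|E|}\sum_{v}\max_b\sum_{e=(u,v)}w_u(\pi_e^{-1}(b)).
\]
We can \emph{round} it to a labeling of at least this value: give each $v$ its maximizing $b$, and then give each $u$ its best label.

A game has \emph{width} $K$ if its left degree is at most $K$, its right alphabet is $\F_2^K$, each $\Sigma_u\subseteq\F_2^K$ is defined by equations of degree at most $2$, and each $\pi_e$ is linear. By linear algebra, $(K+1)^2$ equations suffice. The width can be increased by padding with zeros. A game with constant alphabets and left degree has constant width, by writing labels as unit vectors.

\begin{proposition}[\cite{ALMSS98,Fei98,Raz98}]\label{prop:raz}
For every $\gamma>0$ there is a polynomial-time map from 3SAT formulas $\varphi$ to games $\G_\varphi$, with constant alphabets and degrees and at least $|\varphi|$ edges, with the following property. If $\varphi$ is satisfiable, $\G_\varphi$ has a perfect labeling. Otherwise every labeling has value at most $\gamma$.
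\end{proposition}

\paragraph{Sparse sets.}
A random set $S$ is \emph{$\rho$-sparse} if $\Pr[T\subseteq S]\le\rho^{|T|}$ for every fixed set $T$.

Degrees of polynomials are total degrees. We ignore the exponentially small errors caused by sampling with fair coins. The other tools we cite are stated in Appendix~\ref{app:tools}.

\section{A Label Cover Reduction that Tolerates Leakage}

\begin{theorem}\label{thm:hide}
For every $\eta>0$ there are constants $K^*$ and $\rho\in(0,1)$ such that the following holds for every fixed $K$. Given a game $\G$ of width $K$ with $|E|$ sufficiently large, one can compute in polynomial time a game $\G^*=(U^*,V^*,E^*)$ of width $K^*$ with right degrees at most $K^*$. There are polynomial-time algorithms $\Enc,\Dec,\Sim$ and a family of \emph{safe} subsets of $U^*$ such that:
\begin{enumerate}[label=\alph*),nosep]
\item The randomized algorithm $\Enc$ maps perfect labelings of $\G$ to perfect labelings of $\G^*$.
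\item $\Dec$ maps a labeling of $\G^*$ of value $\theta$ to a labeling of $\G$ of value at least $\theta-\eta$.
\item If $S$ is safe, then $\Sim(\G,S)$ is distributed as $\Enc(a)|_S$ for every perfect labeling $a$ of $\G$.
\item Every $\rho$-sparse random subset of $U^*$ is safe with probability at least $1-1/|E|$.
\end{enumerate}
\end{theorem}

We prove the theorem by iterating the following step.

\begin{lemma}\label{lem:step}
There is an absolute constant $C$ such that the following holds. Let $\G$ have width $K$, let $\eta\in(0,1/2]$, and let $B=\lceil2^{(K/\eta)^C}\rceil$. There is a game $\G'=(U',V',E')$ of width at most $\eta^{-C}$, with right degrees at most $B$ and $|E'|\le B|E|$, and a map $H$ from subsets of $U'$ to subsets of $U$, such that:
\begin{enumerate}[label=\alph*),nosep]
\item Every perfect labeling $a$ of $\G$ has a randomized encoding as a perfect labeling of $\G'$.
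\item A labeling of $\G'$ of value $\theta$ can be decoded to a labeling of $\G$ of value at least $\theta-\eta$.
\item For every $S\subseteq U'$, the restriction of the encoding of $a$ to $S$ can be sampled given only $\G$, $S$ and $a|_{H(S)}$.
\item If $S$ is $\rho$-sparse, then $H(S)$ is $(2B\rho)^2$-sparse.
\end{enumerate}
All these computations take time $\poly(B,|E|)$.
\end{lemma}

We prove the lemma with a loss of $9\eta$ in (b). Rescaling $\eta$ then gives the statement.

\paragraph{Reducing the right degree.}
We first apply the degree reduction of \cite{MR10}. On the set $E_v$ of edges at each right vertex $v$, place a $d$-regular $\eta$-expander with $d=\poly(1/\eta)$ (Proposition~\ref{prop:exp}). Replace $v$ by copies $v_{e'}$ for $e'\in E_v$. For every expander neighbor $e=(u,v)$ of $e'$, join $v_{e'}$ to $u$ with projection $\pi_e$. Left vertices are unchanged, and perfect labelings stay perfect.

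Given a labeling of the new game, let $\alpha_b$ be the fraction of $e=(u,v)\in E_v$ with $\pi_e(a_u)=b$. Let $\alpha'_b$ be the fraction of copies of $v$ labeled $b$. By expander mixing, the fraction of satisfied edges at the copies of $v$ is at most
\[
\sum_b\Big(\alpha_b\alpha'_b+\eta\sqrt{\alpha_b\alpha'_b}\Big)\le\max_b\alpha_b+\eta .
\]
So labelings can be decoded with loss $\eta$. From now on, $\G$ has right degree $d$ and left degree $D\le dK$.

\paragraph{The construction.}
Put $s=2d^2$, $t=4s$ and $L=2/\eta$. Let $\F=\F_q$, where $q$ is the least power of two above $(t/\eta)^{C_0}$ and $C_0$ is a large absolute constant.

For each $u$, introduce a vector $x$ of $K+DK$ variables over $\F$. It consists of a block $x^0$ and a block $x^e$ for each edge $e$ at $u$, all of length $K$. Let $Q_{u,1},\dots,Q_{u,J}$ be polynomials of degree at most $2$ expressing that $x^0$ is Boolean, that $x^0\in\Sigma_u$, and that $x^e=\pi_e(x^0)$ for each $e$. We take the same $J=\poly(K,D)$ for every $u$. Their common zeros over $\F$ are exactly the vectors $(a,(\pi_e(a))_e)$ with $a\in\Sigma_u$.

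Let $N=1+K+DK+2J$. We write vectors in $\F^N$ as $w=(w_0,x,g,h)$ with $g,h\in\F^J$, and let $\ez$ be the unit vector for $w_0$. Points of $\F^m$, where $m=2+N^2$, are pairs $(p,Z)$ with $p\in\F^2$ and $Z\in\F^{N\times N}$. A \emph{seed} is a tuple
\[
\omega=(X,X',y,y',r,\xi),\qquad X=(p,Z),\ X'=(p',Z')\in\F^m,\quad y,y'\in\F^N,\quad r\in\F^J,\quad \xi\in\F^K .
\]
It is \emph{admissible} if $p$ and $p'$ are linearly independent. In that case the line $\ell_\omega=\{p+\beta_0p':\beta_0\in\F\}$ avoids the origin. At most a $2/q\le\eta$ fraction of seeds are inadmissible.

For an edge $e=(u,v)$, let $\xi_e\in\F^N$ have $\xi$ in block $x^e$ and zeros elsewhere. Define matrices
\[
M_1=\ez\ez^\top,\quad M_2=\ez y^\top,\quad M_3=\ez y'^\top,\quad M_4=yy'^\top,\quad M_6=\ez\xi_e^\top .
\]
Let $M_5$ be a matrix whose entries are polynomials of degree at most $2$ in $(p,r)$ and that satisfies
\[
w^\top M_5w=\sum_jr_j\big(Q_{u,j}(x)-p_1g_j-p_2h_j\big)\qquad\text{for all }w=(1,x,g,h).
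\]
Define the affine map $\phi_{e,\omega}:\F^7\to\F^m$ by
\[
\phi_{e,\omega}(\beta_0,\dots,\beta_6)=X+\beta_0X'+\Big(0,\sum_{i=1}^6\beta_iM_i\Big).
\]
For a polynomial $\Gamma$ in $\beta$, let $c_i(\Gamma)$ be the coefficient of the monomial $\beta_i$. For a polynomial $P(p,Z)$, let $\nabla P$ be the $N\times N$ matrix of formal partial derivatives in $Z$. By the chain rule,
\begin{equation}\label{eq:chain}
c_i(P\circ\phi_{e,\omega})=\langle\nabla P(X),M_i\rangle\qquad(1\le i\le6),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the entrywise inner product.

\begin{construction}[The game $\G'$]\leavevmode
\begin{enumerate}[nosep]
\item The left vertices are the pairs $(v,\omega)$ with $v\in V$ and $\omega$ admissible.
\item A label of $(v,\omega)$ consists of a polynomial $\Gamma_e:\F^7\to\F$ of degree at most $t$ for each edge $e$ at $v$. Each $\Gamma_e$ must satisfy
\begin{equation}\label{eq:checks}
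c_1=1,\qquad c_4=c_2c_3,\qquad c_5=0,
\end{equation}
and $c_6(\Gamma_e)$ must be the same for all $e$.
\item The right vertices are the pairs $(u,Y)\in U\times\F^m$, with labels in $\F$.
\item For each $e=(u,v)$ and $\beta\in\F^7$, join $(v,\omega)$ to $(u,\phi_{e,\omega}(\beta))$ with projection $\Gamma_e(\beta)$. Delete isolated vertices.
\end{enumerate}
\end{construction}

The label sets are nonempty, since we may take every $\Gamma_e=\beta_1$. When coefficients are written in bits, the conditions are quadratic and the projections are linear. So the width is at most $dq^8=\poly(1/\eta)$. There are $2^{\poly(K/\eta)}$ seeds, which gives the bounds on the right degrees and on $|E'|$ for large enough $C$.

\paragraph{The encoding.}
To \emph{share} a vector $z$ means to choose a uniformly random vector $\hat z$ of polynomials in $p=(p_1,p_2)$, of degree at most $s$, with $\hat z(0)=z$. Given a perfect labeling, share all $a_u$ and $b_v$ independently. Put $\hat x_u=(\hat a_u,(\hat b_v)_{e=(u,v)})$. The polynomial $Q_{u,j}(\hat x_u)$ has degree at most $2s$ and vanishes at the origin. So we can choose, independently and uniformly, pairs $(g_{u,j},h_{u,j})$ of polynomials of degree at most $2s-1$ with
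\begin{equation}\label{eq:quot}
p_1g_{u,j}+p_2h_{u,j}=Q_{u,j}(\hat x_u).
\end{equation}
Let $W_u=(1,\hat x_u,g_u,h_u)$ and $P_u(p,Z)=W_u(p)^\top Z\,W_u(p)$, which has degree at most $t$. Label $(u,Y)$ by $P_u(Y)$, and label $(v,\omega)$ by the polynomials $P_u\circ\phi_{e,\omega}$.

Since $\nabla P_u=W_uW_u^\top$, equations \eqref{eq:chain} and \eqref{eq:quot} give \eqref{eq:checks}. Also $c_6=\langle\xi,\hat b_v(p)\rangle$ for every edge at $v$. So the labeling is perfect, which proves part (a).

\paragraph{The analysis.}
We begin with decoding.

\begin{claim}\label{clm:dec}
From a labeling of $\G'$ of value $\theta$, one can compute a labeling of $\G$ of value at least $\theta-8\eta$.
\end{claim}
\begin{proof}
The right labels define functions $f_u:\F^m\to\F$, with value $0$ at deleted vertices. Let $\mathcal P_u$ be the set of polynomials of degree at most $t$ that agree with $f_u$ on at least an $\eta$ fraction of points. By Proposition~\ref{prop:list}, we can compute $\mathcal P_u$, and $|\mathcal P_u|\le L$. Partition $\F^m$ into sets $A_{u,P}$ for $P\in\mathcal P_u$ and a remainder $A_{u,\bot}$, by assigning each point to the first $P$ that agrees with $f_u$ there. Let $\alpha_{u,P}$ be the density of $A_{u,P}$.

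\emph{Valid polynomials.} By \eqref{eq:chain}, the conditions \eqref{eq:checks} for $P\circ\phi_{e,\omega}$ are three polynomial equations in $\omega$ of degree at most $2t$. They depend on $e$ only through $u$. Call $P\in\mathcal P_u$ \emph{valid} if all three hold identically.

Suppose $P$ is valid, and set $X=0$. The first two identities give $\nabla P(0)=ww^\top$ for some $w=(1,x,g,h)$. The third gives $Q_{u,j}(x)=0$ for all $j$. So $x$ represents a label $a(P)\in\Sigma_u$. Moreover, $c_6(P\circ\phi_{e,\omega})$ is a polynomial in $\omega$ of degree at most $t$ that equals $\langle\xi,\pi_e(a(P))\rangle$ at $X=0$.

Define a fractional labeling in which each valid $P\in\mathcal P_u$ adds weight $\alpha_{u,P}$ to $a(P)$. Fix $v$, and let
\[
\theta_v=\max_b\ \frac1d\sum_{e=(u,v)}\ \sum_{P\text{ valid}:\ \pi_e(a(P))=b}\alpha_{u,P}.
\]
The value of the fractional labeling is the average of $\theta_v$. By rounding, it suffices to show that the fraction of satisfied edges at the vertices $(v,\omega)$ is at most $\theta_v+8\eta$.

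\emph{Good seeds.} Let $\omega$ be uniform over all seeds. Call it \emph{good} if it is admissible and the following hold for all edges $e=(u,v)$ and $e'=(u',v)$.
\begin{enumerate}[label=(\roman*),nosep]
\item For every invalid $P\in\mathcal P_u$, the polynomial $P\circ\phi_{e,\omega}$ violates \eqref{eq:checks}.
\item For all valid $P\in\mathcal P_u$ and $P'\in\mathcal P_{u'}$ with $\pi_e(a(P))\ne\pi_{e'}(a(P'))$, we have $c_6(P\circ\phi_{e,\omega})\ne c_6(P'\circ\phi_{e',\omega})$.
\end{enumerate}
By the Schwartz--Zippel lemma, $\omega$ fails to be good with probability at most $\eta+(dL+d^2L^2)\cdot2t/q\le2\eta$.

Let $\omega$ be good, and let $(\Gamma_e)_e$ be the label of $(v,\omega)$. Say that $(e,P)$ \emph{matches} if $P\in\mathcal P_u$ and $\Gamma_e=P\circ\phi_{e,\omega}$. By (i), every matching $P$ is valid. By (ii), all matching pairs have the same $\pi_e(a(P))$. A non-matching $P\circ\phi_{e,\omega}$ agrees with $\Gamma_e$ on at most a $t/q$ fraction of $\F^7$. Hence, writing $\phi=\phi_{e,\omega}$, the fraction of satisfied edges at $(v,\omega)$ is at most
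\begin{equation}\label{eq:bound}
\theta_v+\frac{Lt}{q}+\frac1d\sum_{e=(u,v)}\Big(\mathrm{err}_e(\omega)+\sum_{P\in\mathcal P_u}\big|\Pr_\beta[\phi(\beta)\in A_{u,P}]-\alpha_{u,P}\big|\Big),
\end{equation}
where
\[
\mathrm{err}_e(\omega)=\max_{\deg\Gamma\le t}\ \Pr_\beta\big[\phi(\beta)\in A_{u,\bot}\text{ and }\Gamma(\beta)=f_u(\phi(\beta))\big].
\]

\emph{The error terms.} Fix $\beta_1,\dots,\beta_6$. The matrices $M_i$ do not depend on $Z$ or $X'$. So, for uniform $\omega$, the line $\beta_0\mapsto\phi(\beta)$ has an independent uniform base point and direction. Its $q$ points are pairwise independent. Averaging over $\beta_1,\dots,\beta_6$, each absolute value in \eqref{eq:bound} has expectation at most $1/\sqrt q$. Their sum over $P$ has expectation at most $\eta$.

Let $\tilde f(Y)=f_u(Y)$ on $A_{u,\bot}$, and $\tilde f(Y)=Y_1^{t+1}$ elsewhere. Every polynomial of degree at most $t$ agrees with $\tilde f$ on at most an $\eta+(t+1)/q\le2\eta$ fraction of points. By Proposition~\ref{prop:ldt}, the best agreement of $\tilde f$ with such a polynomial on a random line has expectation at most $3\eta$. Now $\mathrm{err}_e(\omega)$ is at most the average of this best agreement over the lines indexed by $\beta_1,\dots,\beta_6$. The direction is zero with probability at most $\eta$, so $\E[\mathrm{err}_e]\le4\eta$.

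Since $Lt/q\le\eta$, the expression \eqref{eq:bound} has expectation at most $\theta_v+6\eta$. Assign the fraction $1$ to inadmissible seeds, which can only increase the average. The seeds that are not good then add at most $2\eta$.
\end{proof}

Together with the degree reduction, this proves part (b) with loss $9\eta$.

We turn to leakage. Say that $(v,\omega)$ \emph{touches} the neighbors of $v$ in $\G$. Let $H(S)$ be the set of $u\in U$ touched by at least $2d$ elements of $S$.

\begin{claim}
The encoded labels on $S$ can be sampled given $\G$, $S$ and $a|_{H(S)}$.
\end{claim}
\begin{proof}
For $u\in H(S)$, put $\Lambda_u=0$. For $u\notin H(S)$, let $\Lambda_u$ be the product, over all $(v,\omega)\in S$ touching $u$, of the affine function on $\F^2$ that vanishes on $\ell_\omega$ and equals $1$ at the origin. Put $\Lambda_v=\prod_{e=(u,v)}\Lambda_u$. All these polynomials have degree at most $s$, and the nonzero ones equal $1$ at the origin. The labels on $S$ depend only on the vectors $W_u$ modulo $\Lambda_u$.

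The sampler knows $a_u$ when $\Lambda_u=0$, and hence it knows $b_v$ when $\Lambda_v=0$. It sets $a'_u=a_u$ and $b'_v=b_v$ in these cases, and sets all other $a'_u$ and $b'_v$ to zero. It shares these vectors to obtain $\hat x'_u$. Then it chooses uniform pairs of degree at most $2s-1$ with
\begin{equation}\label{eq:quot2}
p_1g'_{u,j}+p_2h'_{u,j}=Q_{u,j}(\hat x'_u)-Q_{u,j}(\hat x'_u(0))\,\Lambda_u .
\end{equation}
The right side vanishes at the origin, so solutions exist. (When $\Lambda_u=0$, this is because $\hat x'_u(0)$ consists of the true labels.) Finally it forms $W'_u=(1,\hat x'_u,g'_u,h'_u)$ and computes the labels on $S$ as the encoder does.

We couple the sampler with the encoder by setting
\[
\hat a'_u=\hat a_u+(a'_u-a_u)\Lambda_u,\qquad \hat b'_v=\hat b_v+(b'_v-b_v)\Lambda_v .
\]
These translations map uniform sharings to uniform sharings, and they give $\hat x'_u\equiv\hat x_u\pmod{\Lambda_u}$. So the right sides of \eqref{eq:quot2} and \eqref{eq:quot} differ by a multiple of $\Lambda_u$ that has degree at most $2s$ and vanishes at the origin. This difference can be written as $\Lambda_u(p_1g^\circ+p_2h^\circ)$, where $\Lambda_ug^\circ$ and $\Lambda_uh^\circ$ have degree at most $2s-1$. Translation by $(\Lambda_ug^\circ,\Lambda_uh^\circ)$ is a bijection from the solutions of \eqref{eq:quot} to those of \eqref{eq:quot2}. We use it to couple the pairs. Now $W'_u\equiv W_u\pmod{\Lambda_u}$ for every $u$, so the labels on $S$ coincide.
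\end{proof}

\begin{claim}
If $S$ is $\rho$-sparse, then $H(S)$ is $(2B\rho)^2$-sparse.
\end{claim}
\begin{proof}
Each element of $U'$ touches at most $d$ vertices, and each $u$ is touched by at most $B$ elements. If $T\subseteq H(S)$, then $S$ contains at least $2|T|$ of the at most $B|T|$ elements that touch $T$. This has probability at most $\binom{B|T|}{2|T|}\rho^{2|T|}\le(2B\rho)^{2|T|}$.
\end{proof}

This completes the proof of Lemma~\ref{lem:step}.

\begin{proof}[\textbf{Finalizing the proof of Theorem~\ref{thm:hide}}]
Put $\rho_i=2^{-(3/2)^i}$, and let $i_1$ be the least index with $\rho_{i_1}\le|E|^{-2}$. Then $i_1=\Theta(\log\log|E|)$. Let $i_0\ge2$ be a constant chosen below, and set $\G_{i_1}=\G$. For $i=i_1-1,\dots,i_0$, obtain $\G_i$ from $\G_{i+1}$ by Lemma~\ref{lem:step} with loss $i^{-2}$. Let $H_i$ and $B_i$ be the map and the bound from that step.

Each $\G_i$ has width at most $i^{2C}$; for $i=i_1$ this holds because $|E|$ is large. So $B_i\le2^{i^{C'}}$ for an absolute constant $C'$. Choose $i_0$ so that
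\[
\sum_{i\ge i_0}i^{-2}\le\eta\qquad\text{and}\qquad \big(2\cdot2^{i^{C'}}\rho_i\big)^2\le\rho_{i+1}\quad\text{for all }i\ge i_0 .
\]
The second condition reads $2+2i^{C'}\le\frac12(3/2)^i$, so such an $i_0$ exists and depends only on $\eta$. Let $\G^*=\G_{i_0}$ and $\rho=\rho_{i_0}$. The width and right degrees of $\G^*$ are bounded in terms of $i_0$. The total blow-up is $\prod_iB_i=2^{(\log\log|E|)^{O(1)}}$, so everything runs in polynomial time.

Composing the encoders, with independent randomness, and composing the decoders gives (a) and (b). For $S\subseteq U^*$, put $S_{i_0}=S$ and $S_{i+1}=H_i(S_i)$. Call $S$ safe if $S_{i_1}=\emptyset$. Starting from this empty set, $\Sim$ samples the labels on $S_{i_1-1},\dots,S_{i_0}$ in turn, which gives (c). If $S$ is $\rho$-sparse, then each $S_i$ is $\rho_i$-sparse by induction. So $S_{i_1}\ne\emptyset$ with probability at most $|U|\rho_{i_1}\le1/|E|$, which gives (d).
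\end{proof}

\section{A Lower Bound in the Persistent Noise Setting}

This section proves Theorem~\ref{thm:main}. The oracle describes a \emph{maximum} independent set, so the solution we plant must be exactly optimal. We therefore need a test with perfect completeness and few accepting configurations. Such tests are known from H{\aa}stad and Khot \cite{HK05}, following \cite{ST00,HW03}. We give a variant of their method that applies to an arbitrary game.

\paragraph{The test.}
Let $\G^*$ have width $K^*$. Each $u\in U^*$ owns a table $A_u$ that assigns a bit to every function $g:\Sigma_u\to\F_2$. The table is \emph{folded}, meaning that $A_u(g+1)=A_u(g)+1$. So $u$ owns at most $\nu=2^{2^{K^*}}$ Boolean variables. A label $a_u$ defines the table $A_u(g)=g(a_u)$.

\begin{construction}[The test with parameter $k$]\leavevmode
\begin{enumerate}[nosep]
\item Choose $v\in V^*$ with probability proportional to its degree. Choose independent uniform edges $e_j=(u_j,v)$ for $j\in[k]$.
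\item For $i,j,l\in[k]$, choose independent uniform functions $X_{il}:\F_2^{K^*}\to\F_2$ and $Y_{ji},y_{ji},Y'_{jl},y'_{jl}:\Sigma_{u_j}\to\F_2$.
\item Read the $k^3$ bits $z_{jil}=A_{u_j}(X_{il}\circ\pi_{e_j}+Y_{ji}+Y'_{jl}+y_{ji}y'_{jl})$.
\item Accept if there are bits $\xi_{il},\gamma_{ji},\gamma'_{jl},\alpha_{ji},\alpha'_{jl}$ such that $z_{jil}=\xi_{il}+\gamma_{ji}+\gamma'_{jl}+\alpha_{ji}\alpha'_{jl}$ for all $i,j,l$.
\end{enumerate}
\end{construction}

The tables of a perfect labeling always pass, and at most $f=2^{5k^2}$ strings $z$ are accepted. We say that the test \emph{involves} $u_1,\dots,u_k$. Each of these vertices is uniform in $U^*$. Put $\theta=2^{-k^3}$ and $\sigma=3f\theta$.

\begin{lemma}\label{lem:test}
From tables that pass with probability more than $\sigma$, one can compute in polynomial time a labeling of $\G^*$ of value at least $\theta^6$.
\end{lemma}
\begin{proof}
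Expand $F_u=(-1)^{A_u}$ in the characters $\chi_\beta(g)=(-1)^{\sum_{a\in\beta}g(a)}$, where $\beta\subseteq\Sigma_u$. By folding, only sets of odd size appear. Call $\beta$ \emph{large} if $|\widehat F_u(\beta)|2^{-|\beta|/2}\ge\theta$, and let $L_u$ be the union of the large sets. By Parseval's identity, $|L_u|\le\sum_{\beta\text{ large}}2^{|\beta|}\le\theta^{-2}$. For independent uniform edges $e=(u,v)$ and $e'=(u',v)$, let
\[
\zeta_v=\Pr[\pi_e(L_u)\cap\pi_{e'}(L_{u'})\ne\emptyset],\qquad \zeta=\E_v\zeta_v .
\]
We have $\zeta_v\le\sum_b\Pr_e[b\in\pi_e(L_u)]^2\le\theta^{-2}\max_b\Pr_e[b\in\pi_e(L_u)]$. So giving weight $\theta^2$ to each element of $L_u$ yields a fractional labeling of value at least $\theta^4\zeta$.

We claim that every nonempty parity of the bits $z_{jil}$ has bias at most $\theta+\sqrt\zeta$, where the bias of a bit $z$ is $|\E(-1)^z|$. Given this, each string $z$ has probability at most $2\theta+\sqrt\zeta$. The hypothesis then forces $\zeta>\theta^2$, and rounding finishes the proof.

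Fix a parity that contains $z_{jil}$. Given $v$ and all the functions $X_{i'l'}$, the $k$ blocks of queries with different first index are independent. So the bias is at most $\E|\Phi|$, where $\Phi$ is the conditional expectation of the sign contributed by block $j$. Fix $v$ and all $X_{i'l'}$ except $X=X_{il}$.

For the moment, also fix $e_j=e=(u,v)$ and all functions in block $j$ except $(Y,y)=(Y_{ji},y_{ji})$ and $(Y',y')=(Y'_{jl},y'_{jl})$. No other query in the block depends on $X$, and none depends on both pairs. So the sign has the form
\[
\Psi_y(Y)\,\Psi'_{y'}(Y')\,F_u(X\circ\pi_e+Y+Y'+yy')
\]
for $\pm1$-valued functions $\Psi_y,\Psi'_{y'}$ that do not depend on $X$. Its expectation over the two pairs is
\[
\sum_\beta\widehat F_u(\beta)\,c(\beta)\,\chi_\beta(X\circ\pi_e),\qquad c(\beta)=\E_{y,y'}\big[\widehat\Psi_y(\beta)\widehat\Psi'_{y'}(\beta)\chi_\beta(yy')\big].
\]
The kernel $\chi_\beta(yy')$ is the inner-product kernel on $|\beta|$ bits. Its operator norm with respect to the uniform measure is $2^{-|\beta|/2}$. Hence
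\[
2^{|\beta|/2}|c(\beta)|\le\big(\E_y\widehat\Psi_y(\beta)^2\big)^{1/2}\big(\E_{y'}\widehat\Psi'_{y'}(\beta)^2\big)^{1/2}.
\]
By Cauchy--Schwarz and Parseval, the right side sums to at most $1$ over $\beta$. Averaging over the temporarily fixed choices gives
\[
\Phi(X)=\E_{e=(u,v)}\sum_\beta\widehat F_u(\beta)\,c_e(\beta)\,\chi_{\pi_e^\oplus(\beta)}(X),\qquad \sum_\beta2^{|\beta|/2}|c_e(\beta)|\le1 .
\]
Here $\pi_e^\oplus(\beta)$ is the set of right labels with an odd number of preimages in $\beta$. It is nonempty when $|\beta|$ is odd.

The sets that are not large contribute at most $\theta$ to $|\Phi(X)|$. Let $\Phi_1$ be the contribution of the large sets. In $\E_X\Phi_1^2$, only terms with $\pi_e^\oplus(\beta)=\pi_{e'}^\oplus(\beta')$ survive. Such terms exist only if $\pi_e(L_u)$ meets $\pi_{e'}(L_{u'})$, and for each pair $e,e'$ they sum to at most $1$. So $\E_X\Phi_1^2\le\zeta_v$. This gives $\E|\Phi|\le\theta+\sqrt\zeta$.
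\end{proof}

\paragraph{Parameters.}
Choose a constant $k$ so large that $\sigma<1$ and $f\le\sigma^{-\delta/4}$. Take $K^*$ and $\rho$ from Theorem~\ref{thm:hide} with $\eta=\theta^6/2$. These constants, and $\nu$, depend only on $\delta$. Let $h$ be the largest integer such that $r=\sigma^{-h}$ satisfies $r^{1+\delta/2}\le R$. Set
\[
D_1=\lceil200\nu r(hk)^2\rceil,\qquad D_2=f^hhkD_1,\qquad \lambda=\frac{\rho^k}{6000\,\nu k^2hf^hr},\qquad \tau=\Big\lceil\frac{8\eps^2}{\delta\lambda}\Big\rceil .
\]
Since $f^h\le r^{\delta/4}$, both $D_2$ and $1/\lambda$ are $O_\delta(h^3r^{1+\delta/4})$. Also $R\ge\sqrt\Delta$ and $r\ge\sigma R^{1-\delta/2}$. So for large enough $\Delta_0$ we have $r\ge12R^{1-\delta}$, $D_2\le R/2$ and $8/(\delta\lambda)\le R$. In particular,
\begin{equation}\label{eq:degree}
\tau D_2\le\frac R2+\frac{\eps^2R^2}2\le\Delta .
\end{equation}

\paragraph{The graph.}
Let $\G$ be a large game of constant width that has a perfect labeling. Let $\G^*$ be its image under Theorem~\ref{thm:hide}, and put $\mu=|U^*|$. We use a randomized product of the graph of \cite{FGLSS96}, as in \cite{Zuc96}.

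\begin{construction}[The graph $G$]\leavevmode
\begin{enumerate}[nosep]
\item Sample $M=\lceil\nu\mu r\rceil$ independent \emph{bundles}, each consisting of $h$ independent tests.
\item Discard every bundle that involves a left vertex involved in at least $D_1$ other sampled bundles.
\item For each remaining bundle, the graph $G_0$ has one vertex for each assignment to the variables it reads that passes all its tests. Two vertices are adjacent if they disagree on a variable.
\item Obtain $G$ by replacing each vertex of $G_0$ with a clique of size $\tau$, and each edge with a complete bipartite graph.
\end{enumerate}
\end{construction}

A bundle gives at most $f^h$ vertices of $G_0$, and they form a clique. Closed neighborhoods in $G_0$ have size at most $D_2$. By \eqref{eq:degree}, $G$ has maximum degree at most $\Delta$, and it has at most $Mf^h\tau\le\mu D_2\tau\le\mu\Delta$ vertices.

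A perfect labeling $a$ of $\G$ \emph{plants} a random set $I^*$ as follows. Sample $\Enc(a)$ and form its tables. These select one vertex of $G_0$ in each remaining bundle. For each selected vertex, put a uniformly random member of its $\tau$-clique in $I^*$. This set is independent. It is a maximum independent set, because the remaining bundles partition $G$ into $|I^*|$ cliques. The graph itself does not depend on $a$.

\begin{claim}\label{clm:graph}
With probability at least $0.97$ over the bundles, every independent set of $G$ of size at least $|I^*|/R^{1-\delta}$ yields, in polynomial time, a labeling of $\G$ of value at least $\theta^6/2$.
\end{claim}
\begin{proof}
A given left vertex is involved in at most $Mhk/\mu\le2\nu rhk$ bundles in expectation. By Markov's inequality and a union bound over the at most $hk$ left vertices it involves, a bundle is discarded with probability at most $1/100$. So $|I^*|\ge M/2$ with probability at least $0.98$.

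Fixed tables that pass the test with probability at most $\sigma$ pass a whole bundle with probability at most $1/r$. By the Chernoff bound, they pass at least $6M/r$ bundles with probability at most $2^{-6M/r}\le2^{-6\nu\mu}$. There are at most $2^{\nu\mu}$ choices of tables. So with probability at least $0.99$, this happens for none of them.

Assume both events. An independent set of size at least $|I^*|/R^{1-\delta}\ge6M/r$ consists of consistent assignments to that many bundles. Any extension to full tables must pass the test with probability more than $\sigma$. Apply Lemma~\ref{lem:test}, and then $\Dec$.
\end{proof}

\paragraph{The predictions.}
The next lemma is a special case of the comparison with erasure channels in Polyanskiy and Wu \cite{PW17}. We include its short proof. Mutual information is measured in nats.

\begin{lemma}\label{lem:noisy}
Let $P_0,P_1$ be distributions with $\chi^2(P_1\|P_0)=\sum_y(P_1(y)-P_0(y))^2/P_0(y)\le\lambda\le1$. Let $\mathsf b$ be a random bit and $x$ a jointly distributed Boolean vector. Given $(\mathsf b,x)$, draw $Y_i\sim P_{x_i}$ independently. Let $T$ contain each index independently with probability $\lambda$. Then $I(\mathsf b;Y)\le I(\mathsf b;x_T\mid T)$.
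\end{lemma}
\begin{proof}
Write $P_\alpha=(1-\alpha)P_0+\alpha P_1$, and fix $\gamma\in(0,1)$. The function
\[
\alpha\mapsto\lambda\,\mathrm{KL}(\mathrm{Ber}(\alpha)\|\mathrm{Ber}(\gamma))-\mathrm{KL}(P_\alpha\|P_\gamma)
\]
and its derivative vanish at $\alpha=\gamma$. Its second derivative is $\frac{\lambda}{\alpha(1-\alpha)}-\sum_y(P_1(y)-P_0(y))^2/P_\alpha(y)$. This is nonnegative because $P_\alpha\ge(1-\alpha)P_0$. So the function is nonnegative.

Now replace the outputs $Y_i$, one at a time, by symbols $Y_i'$ that equal $x_i$ with probability $\lambda$ and are blank otherwise. At step $i$, let $Z$ denote all the other outputs. Apply the inequality with $\alpha=\Pr[x_i=1\mid\mathsf b,Z]$ and $\gamma=\Pr[x_i=1\mid Z]$; the case $\gamma\in\{0,1\}$ is trivial. We get $I(\mathsf b;Y_i\mid Z)\le\lambda I(\mathsf b;x_i\mid Z)=I(\mathsf b;Y'_i\mid Z)$. By the chain rule, no replacement decreases the mutual information.
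\end{proof}

\begin{claim}\label{clm:wi}
Let $a^0,a^1$ be perfect labelings of $\G$. The joint distributions of the bundles and the predictions $\orc$, when $I^*$ is planted by $a^0$ and by $a^1$, are within total variation distance $0.1$.
\end{claim}
\begin{proof}
Plant using $a^{\mathsf b}$ for a uniform bit $\mathsf b$, and let $x$ be the indicator vector of the selected vertices of $G_0$. Given the bundles, $\mathsf b$ and $x$, the predictions on different $\tau$-cliques are independent. On an unselected clique they have law $P_0=\mathrm{Ber}(1/2-\eps)^{\otimes\tau}$. On a selected clique they have the law $P_1$ in which one uniformly random coordinate is changed to $\mathrm{Ber}(1/2+\eps)$. Under $P_0$, the likelihood ratio $P_1/P_0$ is an average of $\tau$ independent variables of mean $1$. Hence
\[
\chi^2(P_1\|P_0)=\frac1\tau\cdot\frac{4\eps^2}{1/4-\eps^2}\le\frac{8\eps^2}{\delta\tau}\le\lambda .
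\]
By Lemma~\ref{lem:noisy}, it suffices to bound the information obtained by revealing each coordinate of $x$ with probability $\lambda$.

Give each of the $M$ bundles $f^h$ slots, and place its vertices, if any, in distinct slots. Reveal each slot independently with probability $\lambda$. \emph{Mark} a bundle if one of its slots is revealed. The marks are independent of the contents of the bundles. Let $S\subseteq U^*$ be the set of left vertices involved in marked bundles. The revealed coordinates of $x$ are determined by the bundles, the revealed slots and $\Enc(a^{\mathsf b})|_S$. By Theorem~\ref{thm:hide}(c), they are independent of $\mathsf b$ whenever $S$ is safe.

By Markov's inequality, with probability at least $0.999$ the number $n'$ of tests in marked bundles satisfies
\[
n'\le1000\lambda f^hMh\le2000\lambda f^h\nu\mu rh=\frac{\rho^k\mu}{3k^2}.
\]
Condition on any such set of marks. The $n'$ tests are still independent, and each involves a vertex of a fixed nonempty set $T\subseteq U^*$ with probability at most $k|T|/\mu$. If $T\subseteq S$, at least $j=\lceil|T|/k\rceil$ of them do. Therefore
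\[
\Pr[T\subseteq S]\le\binom{n'}{j}\Big(\frac{k|T|}\mu\Big)^j\le\Big(\frac{3n'k^2}{\mu}\Big)^j\le\rho^{kj}\le\rho^{|T|}.
\]
So $S$ is conditionally $\rho$-sparse. By Theorem~\ref{thm:hide}(d), it is unsafe with overall probability at most $0.001+1/|E|\le0.002$.

The bundles are independent of $\mathsf b$. So the mutual information between $\mathsf b$ and the pair (bundles, predictions) is at most $0.002\ln2$. By Pinsker's inequality, this information is at least half the square of the total variation distance.
\end{proof}

\begin{proof}[\textbf{Finalizing the proof of Theorem~\ref{thm:main}}]
Suppose the algorithm $\mathcal A$ exists. We decide 3SAT on formulas of length $\ell$ in randomized polynomial time with advice. Use Proposition~\ref{prop:raz} with $\gamma=\theta^6/5$. A labeling of $\G_\varphi$ of value more than $\gamma$ \emph{certifies} that $\varphi$ is satisfiable.

\emph{The OR of two games.} For formulas $\varphi<\psi$ in lexicographic order, define a game $\G$ as follows. Its left vertices, right vertices and edges are the Cartesian products of those of $\G_\varphi$ and $\G_\psi$. A label of a pair is either a label of its first component or a label of its second, tagged accordingly. Projections keep the tag and act on the tagged component. This game has constant width. A perfect labeling of either game gives a perfect labeling of $\G$.

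Conversely, take a labeling of $\G$ of value at least $\theta^6/2$. For one of the two tags, the satisfied edges with that tag form at least a $\theta^6/4$ fraction of all edges. Fixing the best edge of the other game gives a labeling of $\G_\varphi$ or $\G_\psi$ of value at least $\theta^6/4>\gamma$. We find it by trying all possibilities.

\emph{The procedure.} Here $\mu\le\ell^c$ for a constant $c$. Take $n=\lceil\ell^{c/\delta}\rceil$, so that $\mu\Delta(n)\le n$. The advice includes $\Delta(n)$, $h$, $\tau$ and polynomially many bits of $\eps(n)$. Given $\varphi<\psi$ and a perfect labeling of one of their games, build $G$, plant $I^*$, sample the predictions, run $\mathcal A$, and decode its output. By Claim~\ref{clm:graph}, this certifies at least one of the two formulas with probability at least $0.97\cdot\frac23>0.6$. The decoding uses only the bundles and the output of $\mathcal A$.

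\emph{The tournament.} Fix a perfect labeling $a_\varphi$ for every satisfiable $\varphi$ of length $\ell$. Say that $\psi$ \emph{beats} $\varphi$ if the procedure, run on this pair with $a_\psi$, certifies $\varphi$ with probability at least $0.2$. Consider any two satisfiable formulas, and run the procedure with $a_\varphi$. If it certifies $\psi$ with probability at least $0.3$, then $\varphi$ beats $\psi$. Otherwise it certifies $\varphi$ with probability at least $0.3$. By Claim~\ref{clm:wi}, it then does so with probability at least $0.2$ when run with $a_\psi$. So $\psi$ beats $\varphi$.

Hence every nonempty set of satisfiable formulas has a member that beats at least half of the others. Choosing greedily gives a set $\mathcal D$ of at most $\ell+1$ satisfiable formulas such that every satisfiable formula outside $\mathcal D$ is beaten by a member of $\mathcal D$. Add these formulas and their labelings to the advice.

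On input $\varphi$, accept if $\varphi\in\mathcal D$. Otherwise run the procedure on $\varphi$ and each $\psi\in\mathcal D$, using $a_\psi$, and accept if $\varphi$ is certified. Satisfiable formulas are accepted with probability at least $0.2$, and unsatisfiable ones are never accepted. Amplifying and fixing the random bits gives $\NP\subseteq\Ppoly$.
\end{proof}

\section{Lower Bounds for Constraint Satisfaction with Advice}

In the \emph{subset advice} model of \cite{GMM24,CdGLP24}, an arbitrary optimal solution is fixed. The value of each variable in it is revealed independently with probability $\eps$. For Boolean variables, this advice can simulate predictions that are correct with probability $(1+\eps)/2$. So lower bounds in this model apply to noisy predictions as well. Here we can use $\Sim$ directly, and the reduction is uniform.

\begin{theorem}\label{thm:csp}
Assume $\NP\not\subseteq\BPP$. For every $\delta>0$ there is $\eps>0$ such that no randomized polynomial-time algorithm with subset advice of rate $\eps$ solves either of the following tasks with probability at least $2/3$.
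\begin{enumerate}[label=\alph*),nosep]
\item Given a satisfiable Label Cover instance whose degrees and alphabets are bounded in terms of $\delta$, find a labeling of value at least $\delta$.
\item Given a weighted system of linear equations over $\F_2$, each on at most three variables, with optimum at least $1-\delta$, find an assignment of value at least $1/2+\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\delta$ is rational and less than $1/4$. Apply Proposition~\ref{prop:raz} and then Theorem~\ref{thm:hide}, with small enough $\gamma$ and $\eta$. If $\varphi$ is unsatisfiable, $\G^*$ has value at most $\gamma+\eta$. For (a), the instance is $\G^*$. For (b), it is the system obtained from $\G^*$ by Proposition~\ref{prop:hastad}. In both cases, no solution reaches the target value when $\varphi$ is unsatisfiable. When $\varphi$ is satisfiable, every outcome of $\Enc(a)$ defines an \emph{optimal} solution.

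In that solution, each variable is a function of the label of one left vertex, to which we charge it. A variable belonging to a right vertex is charged to a fixed neighbor. At most $c=c(\delta)$ variables are charged to each left vertex. Set $\eps=\rho/c$.

Sample the set of revealed variables, and let $S$ be the set of left vertices charged by them. Vertices belong to $S$ independently with probability at most $\rho$, so $S$ is $\rho$-sparse. Run $\Sim(\G_\varphi,S)$ with a polynomial time limit, compute the advice from its output, and run the algorithm. Accept if the algorithm reaches the target value. For satisfiable $\varphi$, the advice has the correct distribution whenever $S$ is safe, so we accept with probability at least $2/3-o(1)$. For unsatisfiable $\varphi$, we never accept.
\end{proof}

\section{Discussion and Open Problems}

We have shown that the approximation threshold of MIS with persistent predictions is $\min\{\Delta,\sqrt\Delta/\eps\}^{1\pm o(1)}$. Three questions remain.
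\begin{itemize}
\item \textbf{Lower-order factors.} Our bounds differ by a factor $R^{o(1)}$. Can this gap be made polylogarithmic in $\Delta$?
\item \textbf{A uniform reduction.} Theorem~\ref{thm:main} assumes $\NP\not\subseteq\Ppoly$, because Lemma~\ref{lem:noisy} does not provide a sampler. An efficient sampler for the diluted predictions would weaken the assumption to $\NP\not\subseteq\BPP$.
\item \textbf{Unique optima.} Our graphs have many maximum independent sets, and we use the freedom to choose among them. Does the threshold change if the optimum is promised to be unique?
\end{itemize}

\begin{thebibliography}{ALMSS98}\small
\bibitem[ACGSW25]{ACGSW25} A. Aamand, J. Y. Chen, S. Gollapudi, S. Silwal, H. Wu. Improved approximations for hard graph problems using predictions. ICML 2025. arXiv:2505.23967.
\bibitem[AGR25]{AGR25} I. Attias, X. Gao, L. Reyzin. Learning-augmented algorithms for Boolean satisfiability. arXiv:2505.06146, 2025.
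\bibitem[AIS18]{AIS18} P. Ananth, Y. Ishai, A. Sahai. Private circuits: a modular approach. CRYPTO 2018.
\bibitem[ALMSS98]{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. J. ACM, 1998.
\bibitem[AS03]{AS03} S. Arora, M. Sudan. Improved low-degree testing and its applications. Combinatorica, 2003.
\bibitem[BDSW24]{BDSW24} V. Braverman, P. Dharangutte, V. Shah, C. Wang. Learning-augmented maximum independent set. APPROX 2024.
\bibitem[CdGLP24]{CdGLP24} V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee, D. Panigrahi. Learning-augmented approximation algorithms for maximum cut and related problems. NeurIPS 2024.
\bibitem[Cha16]{Chan16} S. O. Chan. Approximation resistance from pairwise-independent subgroups. J. ACM, 2016.
\bibitem[DH13]{DH13} I. Dinur, P. Harsha. Composition of low-error 2-query PCPs using decodable PCPs. SIAM J. Comput., 2013.
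\bibitem[Din07]{Din07} I. Dinur. The PCP theorem by gap amplification. J. ACM, 2007.
\bibitem[Fei98]{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. J. ACM, 1998.
\bibitem[FGLSS96]{FGLSS96} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. J. ACM, 1996.
\bibitem[FS90]{FS90} U. Feige, A. Shamir. Witness indistinguishable and witness hiding protocols. STOC 1990.
\bibitem[GMM24]{GMM24} S. Ghoshal, K. Makarychev, Y. Makarychev. Constraint satisfaction problems with advice. arXiv:2403.02212, 2024.
\bibitem[GOS25]{GOS25} T. Gur, J. O'Connor, N. Spooner. A zero-knowledge PCP theorem. STOC 2025.
\bibitem[H{\aa}s99]{Has99} J. H{\aa}stad. Clique is hard to approximate within $n^{1-\epsilon}$. Acta Math., 1999.
\bibitem[H{\aa}s01]{Has01} J. H{\aa}stad. Some optimal inapproximability results. J. ACM, 2001.
\bibitem[HK05]{HK05} J. H{\aa}stad, S. Khot. Query efficient PCPs with perfect completeness. Theory of Computing, 2005.
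\bibitem[HKSS23]{HKSS23} P. Harsha, M. Kumar, R. Saptharishi, M. Sudan. An improved line-point low-degree test. arXiv:2311.12752, 2023.
\bibitem[HW03]{HW03} J. H{\aa}stad, A. Wigderson. Simple analysis of graph tests for linearity and PCP. Random Struct. Algorithms, 2003.
\bibitem[IKOS07]{IKOS07} Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Zero-knowledge from secure multiparty computation. STOC 2007.
\bibitem[ISW03]{ISW03} Y. Ishai, A. Sahai, D. Wagner. Private circuits: securing hardware against probing attacks. CRYPTO 2003.
\bibitem[Ko83]{Ko83} K. Ko. On self-reducibility and weak P-selectivity. J. Comput. Syst. Sci., 1983.
\bibitem[KPT97]{KPT97} J. Kilian, E. Petrank, G. Tardos. Probabilistically checkable proofs with zero knowledge. STOC 1997.
\bibitem[MR10]{MR10} D. Moshkovitz, R. Raz. Two-query PCP with subconstant error. J. ACM, 2010.
\bibitem[PF26]{PF26} I. Park, C. Fan. Zero knowledge for free up to linear query bounds: quasilinear-size constant-query zero-knowledge PCPs. arXiv:2610.29066, 2026.
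\bibitem[PW04]{PW04} R. Pellikaan, X.-W. Wu. List decoding of $q$-ary Reed--Muller codes. IEEE Trans. Inf. Theory, 2004.
\bibitem[PW17]{PW17} Y. Polyanskiy, Y. Wu. Strong data-processing inequalities for channels and Bayesian networks. In Convexity and Concentration, 2017. arXiv:1508.06025.
\bibitem[Raz98]{Raz98} R. Raz. A parallel repetition theorem. SIAM J. Comput., 1998.
\bibitem[Sha79]{Sha79} A. Shamir. How to share a secret. Commun. ACM, 1979.
\bibitem[ST00]{ST00} A. Samorodnitsky, L. Trevisan. A PCP characterization of NP with optimal amortized query complexity. STOC 2000.
\bibitem[Sud97]{Sud97} M. Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. J. Complexity, 1997.
\bibitem[Tre01]{Tre01} L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. STOC 2001.
\bibitem[Zuc96]{Zuc96} D. Zuckerman. On unapproximable versions of NP-complete problems. SIAM J. Comput., 1996.
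\bibitem[Zuc07]{Zuc07} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. Theory of Computing, 2007.
\end{thebibliography}

\appendix

\section{Technical Preliminaries}\label{app:tools}

We use two tail bounds for a sum $X$ of $j$ independent Boolean variables: $\Pr[|X-\E X|>z]\le2e^{-2z^2/j}$, and $\Pr[X\ge z]\le2^{-z}$ for $z\ge6\E X$.

\begin{proposition}[Expanders; see \cite{Din07}]\label{prop:exp}
For $\eta\in(0,1/2]$ there is $d=\poly(1/\eta)$ with the following property. For every $j\ge1$, one can construct in time $\poly(j,d)$ a $d$-regular multigraph on $j$ vertices whose nontrivial normalized eigenvalues have absolute value at most $\eta$.
\end{proposition}

\begin{proposition}[Line-point test; \cite{HKSS23}, improving \cite{AS03}]\label{prop:ldt}
There is an absolute constant $c_0>0$ such that the following holds for all $m$ whenever $\eta>(t/q)^{c_0}$. Suppose $f:\F_q^m\to\F_q$ agrees with every polynomial of degree at most $t$ on at most an $\alpha$ fraction of points. Then, in expectation over a uniformly random line $\ell$, the largest fraction of $\ell$ on which $f$ agrees with a univariate polynomial of degree at most $t$ is at most $\alpha+\eta$.
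\end{proposition}

\begin{proposition}[List decoding; \cite{Sud97,PW04}]\label{prop:list}
Let $q$ be a power of two, let $\eta\le1/2$, and suppose $t/q\le\eta^2/8$. At most $2/\eta$ polynomials of degree at most $t$ agree with a given $f:\F_q^m\to\F_q$ on at least an $\eta$ fraction of points. They can be listed in time $\poly(q^m)$.
\end{proposition}

The count follows from inclusion--exclusion. To list the polynomials, identify $\F_q^m$ with $\F_{q^m}$. They become univariate polynomials of degree at most $tq^{m-1}$, and Sudan's algorithm applies.

\begin{proposition}[\cite{Has01}]\label{prop:hastad}
Let $\delta\in(0,1/4)$. Give every vertex of a game a folded table. Choose a uniform edge $e=(u,v)$, uniform Boolean functions $X$ on the right alphabet and $Y$ on $\Sigma_u$, and a function $Z$ on $\Sigma_u$ whose values are independently $1$ with probability $\delta$. Consider the random equation
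\[
A_v(X)+A_u(Y)+A_u(X\circ\pi_e+Y+Z)=0 .
\]
\begin{enumerate}[label=\alph*),nosep]
\item No tables satisfy it with probability more than $1-\delta$. The tables of a perfect labeling attain $1-\delta$.
\item If the value of the game is below a constant depending only on $\delta$, all tables satisfy it with probability less than $1/2+\delta$.
\end{enumerate}
\end{proposition}

The upper bound in (a) comes from H{\aa}stad's formula for the probability, which is
\[
\frac12+\frac12\E_e\sum_\beta\widehat F_v(\pi_e^\oplus(\beta))\widehat F_u(\beta)^2(1-2\delta)^{|\beta|},\qquad F_w=(-1)^{A_w}.
\]
Folding removes the term $\beta=\emptyset$, so Parseval's identity bounds the sum by $1-2\delta$.

\section{A Matching Algorithm in the Persistent Noise Setting}

The guarantee in \cite{BDSW24} contains a factor $\sqrt{\log n}$, which matters when $\Delta$ is constant. We use the same neighborhood filter, with a local analysis.

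\begin{theorem}\label{thm:alg}
Let $\Delta\ge2$. There is a linear-time algorithm that, given a graph of maximum degree at most $\Delta$ and $\orc$, finds an $O(\min\{\Delta,\sqrt{\Delta\log\Delta}/\eps\})$-approximate maximum independent set with probability at least $2/3$.
\end{theorem}
\begin{proof}
Any maximal independent set is a $\Delta$-approximation, so it suffices to achieve the second bound and return the larger set. Let $d^*(v)=|N(v)\cap I^*|$, and define
\[
\hat d(v)=\frac1{2\eps}\sum_{u\in N(v)}\Big(\orc(u)-\frac12+\eps\Big),\qquad z=\frac{\sqrt{\Delta\ln(12(\Delta+1))}}{\eps}.
\]
Output a maximal independent set $I$ of the subgraph induced by $\{v:\hat d(v)\le z\}$.

We have $\E\hat d(v)=d^*(v)$. Call $v$ \emph{accurate} if $|\hat d(v)-d^*(v)|\le z$. This fails with probability at most $2e^{-8\eps^2z^2/\Delta}\le1/(6(\Delta+1))$. Call $u\in I^*$ \emph{good} if $u$ and all its neighbors are accurate. Each $u\in I^*$ is good with probability at least $5/6$. By Markov's inequality, at least half of $I^*$ is good with probability at least $2/3$.

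A good vertex passes the filter, since $d^*(u)=0$. So it lies in $I$, or it is adjacent to an accurate $v\in I$, and then $d^*(v)\le2z$. Each member of $I$ therefore accounts for at most $2z$ good vertices, which gives $|I|\ge|I^*|/(4z)$.
\end{proof}

\end{document}
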